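\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\algrule}{\par\medskip\hrule\medskip}

\title{Estimating the spectral gap of a reversible Markov operator\\ at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qin, Hobert and Khare constructed confidence intervals for the second largest eigenvalue $\lambda_1$ of a trace-class data augmentation operator. Their intervals require a moment condition and, for a fixed run length, do not in general shrink to a point. We construct an estimator of $\lambda_1$ that uses $N$ simulated transitions and no other information. For every compact reversible Markov operator with $0<\lambda_1<1$, it obeys a central limit theorem at rate $N^{-1/2}$, with asymptotic variance at most $1-\lambda_1^2$. No trace, moment or smoothness condition is needed. When $\lambda_1$ is simple, the estimator is locally asymptotically minimax among all adaptive simulation schemes. We also determine how far compactness can be relaxed. For operators with essential spectrum in $[0,\rho]$, the same conclusions hold when $\kappa(\rho)<\kappa(\lambda_1)^2$, where $\kappa(x)=4x/(1+x)^2$. When the inequality is reversed, no scheme attains the rate $N^{-1/2}$ throughout the class, and we find the best possible exponent.
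\end{abstract}

\section{Introduction}

Suppose that an expectation under an intractable distribution $\pi$ is approximated by averaging along a reversible Markov chain. The run length that this requires depends on the spectrum of the chain's Markov operator $P$. When $P$ is non-negative, as it is for every data augmentation (DA) algorithm, one number controls both the decay of the bias and the asymptotic variance. This is the spectral gap $1-\lambda_1$, where $\lambda_1$ is the top of the spectrum on functions of mean zero. A general reversible chain reduces to this case on passing to $P^2$. The gap can rarely be calculated, so it is natural to estimate it by simulation.

\citet{qhk} did so for trace-class DA operators. They bracketed $\lambda_1$ between two functions $l_k\le u_k$ of the power sums of the eigenvalues, and estimated those sums by importance sampling from runs of length $k$. Their Theorem~4 gives a moment condition under which the variance is finite, and hence asymptotically valid intervals for $\lambda_1$. The condition must be checked for each model, and the conditional densities must be available. For fixed $k$, the interval converges to $[l_k,u_k]$ rather than to $\lambda_1$. As they point out, the variances of its endpoints are unbounded in $k$.

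We remove these restrictions. Theorem~\ref{main} provides statistics $\hat\lambda_N$ and $\hat\sigma_N$, computed from at most $N$ transitions, such that
\begin{equation}\label{intro}
\sqrt N\,(\hat\lambda_N-\lambda_1)/\hat\sigma_N\Rightarrow \mathrm N(0,1),
\qquad \hat\sigma_N^2\le 1-\lambda_1^2+o_P(1),
\end{equation}
whenever $P$ is compact and $0<\lambda_1<1$. The eigenvalue may be multiple. If it is simple, Theorem~\ref{constant} shows that the limiting variance is optimal.

One would like to drop compactness too, and assume only that $\lambda_1$ is isolated. This turns out to be impossible, and we locate the threshold. Suppose that the essential spectrum lies in $[0,\rho]$, with $\rho<\lambda_1$. Let $\omega$ be the probability that planar Brownian motion started at $\lambda_1$ hits $[0,\rho]$ before the unit circle. Then \eqref{intro} holds if $\omega<1/2$. Otherwise the rate $N^{-a}$ is attainable for every $a<1-\omega$ and, by Theorem~\ref{exponent}, for no $a>1-\omega$.

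The estimator starts from the Rayleigh quotient of a pilot eigenfunction $g$. Without smoothness, we have no rate for the bias of this quotient. We therefore write the bias exactly as a series in squared norms $\|p(P)g\|^2$, with $p$ a polynomial. The functions $p(P)g$ are very small, and a small squared norm can be estimated with correspondingly small error by launching many short runs from common starting points. This gain outweighs the growth of the coefficients of the series, so the whole bias can be removed at negligible cost.

Several other approaches are available. \citet{kg} proved consistency and limit theorems for random matrix approximations of Hilbert--Schmidt operators, given iid draws from $\pi$ and evaluations of the kernel. \citet{ck} obtained consistency for trace-class DA operators with intractable kernels, under a variance condition. The bounds of \citet{hsu} and \citet{ct} concern finite state spaces and depend on their size. On general spaces, \citet{kostic} and \citet{kka} obtain rates under regularity assumptions. Galerkin estimators, recently analyzed by \citet{cdg}, carry an approximation error determined by the basis. We know of no earlier root-$N$ result that covers all compact, or even all trace-class, operators.

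Some ingredients are borrowed. Expanding a spectral projection in powers of a polynomial is a classical device; see \citet{an}. Nested simulation of the variance of a conditional expectation was studied by \citet{sas}, and adaptive inner sample sizes by \citet{gh}. For finite chains, \citet{hp} allocated simulations so as to reduce the variance of an eigenvalue. The role of reversibility in efficiency bounds was studied, for a single path, by \citet{gw}.

Our guarantees, like those of \citet{qhk}, are asymptotic for a fixed chain. The tuning constants are chosen to keep the proofs short, and we make no claim about performance at moderate $N$. The lower bounds cover methods that simulate transitions, but not methods that also evaluate densities. We do not decide whether the exact rate $N^{-(1-\omega)}$ is attainable when $\omega\ge1/2$.

Section~\ref{operators} sets up notation, and Section~\ref{filters} derives the series. Section~\ref{MC} constructs the estimator and proves the main theorem. The lower bounds are stated in Section~\ref{efficiency}, and examples follow in Section~\ref{examples}. Three longer proofs are in the appendix.

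\section{Markov operators}\label{operators}

Let $(S,\mathcal U)$ be countably generated, and let $P$ be a Harris recurrent Markov kernel that is reversible with respect to a probability measure $\pi$. We allow periodicity and do not assume a transition density. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of real $L^2(\pi)$, and $\spec(P)$ for the spectrum. Put
\[
\lambda_j=\lambda_j(P)=\sup_{\dim V=j+1}\ \inf_{h\in V,\,\|h\|=1}\langle h,Ph\rangle,
\qquad \lambda_j^-=-\lambda_j(-P),
\]
so that $\lambda_0=1$. Let $K$ be the convex hull of the essential spectrum. The numbers $\lambda_j$ and $\lambda_j^-$ belong to $\spec(P)$, include all eigenvalues outside $K$, and converge to the endpoints of $K$ \citep[Section~XIII.1]{rs}. In finite dimensions the lists terminate and $K$ is empty. We abbreviate $\lambda=\lambda_1$ and assume throughout that
\begin{equation}\label{A}
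0<\lambda<1\qquad\text{and}\qquad K\subset(-1,\lambda).
\end{equation}
Thus $\lambda$ is an isolated eigenvalue of finite multiplicity $d$. Let $\Pi$ be the projection onto its eigenspace. The word \emph{eigenfunction} will always refer to $\lambda$.

A \emph{simulation scheme} is a sequence of procedures, one for each budget $N$. The $N$th procedure makes at most $N$ queries and returns a number $T_N$. A query is a state $x$, chosen measurably from the past and a random seed, and its answer is a fresh draw from $P(x,\cdot)$.

For $z$ in the unit disc $\mathbb D$, let $\omega(z,K)$ be the probability that planar Brownian motion from $z$ hits $K$ before leaving $\mathbb D$. This harmonic measure is monotone in $K$ and continuous along decreasing sequences of compact sets. Put $\omega=\omega(\lambda,K)$. If $P$ is compact and $\lambda>0$, then $K\subset\{0\}$, so \eqref{A} holds and $\omega=0$. For $0<\rho<\lambda$,
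\begin{equation}\label{koebe}
\omega(\lambda,[0,\rho])<\tfrac12\iff \kappa(\rho)<\kappa(\lambda)^2,
\qquad \kappa(z)=\frac{4z}{(1+z)^2},
\end{equation}
and likewise with both inequalities reversed. Indeed, $\kappa$ maps $\mathbb D\setminus[0,\rho]$ conformally onto the plane slit along $[0,\kappa(\rho)]$ and $[1,\infty)$. The map $w\mapsto\kappa(\rho)/w$ exchanges the slits, so their harmonic measures are equal at $\sqrt{\kappa(\rho)}$. Finally, $\omega(\cdot,[0,\rho])$ is strictly decreasing on $(\rho,1)$, since the conformal map onto an annulus sends this segment to a radial one.

We next define the optimal standard deviation. Let $Q(dx,dy)=\pi(dx)P(x,dy)$, which is a symmetric measure. For $\phi\in L^2(Q)$, set
\[
\bar\phi(x)=\int\phi(x,y)\,P(x,dy),\qquad
\NN(\phi)=\int\Big\{\int\phi(x,y)^2P(x,dy)\Big\}^{1/2}\pi(dx).
\]
Then $\NN$ is a norm, and $\int|\phi|\,dQ\le\NN(\phi)\le\|\phi\|_Q$, where $\|\cdot\|_Q$ is the norm of $L^2(Q)$. Let $\CC$ be the space of antisymmetric $c\in L^2(Q)$ with $\bar c=0$. For a unit eigenfunction $f\in L^4(\pi)$, define
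\[
\phi_f(x,y)=f(x)\{f(y)-\lambda f(x)\},\qquad
\sigma(f)=\inf_{c\in\CC}\NN(\phi_f+c).
\]
Write $\nabla u(x,y)=u(x)-u(y)$.

\begin{lemma}\label{sigma}
(a) Every antisymmetric $c\in L^2(Q)$ has the form $c_0+\nabla u$, with $c_0\in\CC$, $u\in L^2(\pi)$ and $\|\nabla u\|_Q^2\le2\|\bar c\|^2/(1-\lambda)$.

(b) $0<\sigma(f)\le\int|f|\,\{P(f^2)-\lambda^2f^2\}^{1/2}d\pi\le(1-\lambda^2)^{1/2}$.
\end{lemma}

\begin{proof}
(a) Since $\pi\bar c=0$, we can solve $(I-P)u=\bar c$ with $\|u\|\le\|\bar c\|/(1-\lambda)$. Then $c-\nabla u\in\CC$ and $\|\nabla u\|_Q^2=2\langle u,\bar c\rangle$.

(b) The upper bounds follow by taking $c=0$ and using Cauchy--Schwarz. The symmetric part of $\phi_f+c$ is $\chi=f(x)f(y)-\lambda\{f(x)^2+f(y)^2\}/2$, so $\sigma(f)\ge\int|\chi|\,dQ$. Suppose that $\chi=0$ almost everywhere. Then $f(x)$ and $f(y)$ vanish together, and elsewhere $f(y)/f(x)+f(x)/f(y)=2/\lambda$. On that event each ratio has conditional mean $\lambda$. This forces $\lambda^2=1$, a contradiction.
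\end{proof}

Note that $|\sigma(f)-\sigma(f')|\le\|\phi_f-\phi_{f'}\|_Q$. So if the eigenspace lies in $L^4(\pi)$, then $\sigma$ is bounded away from zero on its unit sphere.

\section{Polynomial filters and a series representation of $\lambda_1$}\label{filters}

Fix a target exponent $a\in(0,1/2]$. For a polynomial or power series $p$, let $|p|_1$ be the sum of the absolute values of its coefficients. Let $h^{[G]}$ be the function $h$ truncated to $[-G,G]$. The letter $C$ denotes constants that may depend on $P$ and change from line to line. Put
\[
\Sigma_i=\spec(P)\cup[\lambda_i^-,\lambda_i],
\]
where the interval is empty if its endpoints are undefined or out of order.

A \emph{filter} consists of an integer $i\ge0$, a polynomial $q$ with rational coefficients, a circle $\Gamma$ with real rational center and rational radius, and rationals $\beta,\tau\in(0,1)$, such that
\[
|q|_1\le1\qquad\text{and}\qquad \beta^{1-a}<\tau\le\min_\Gamma|q|.
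\]
There are countably many filters. A filter is \emph{valid} for $P$ if $\max_{\Sigma_i}|q|\le\beta$ and $\lambda$ is the only point of $\spec(P)$ inside $\Gamma$. Since $\beta<\tau$, the first requirement implies that $\Gamma$ does not meet $\Sigma_i$.

\begin{proposition}\label{exist}
If $\omega<1-a$, there is a valid filter with $\max_{\Sigma_i}|q|<\beta$. If $\omega<1/2$, there is $\gamma>1$ such that all unit eigenfunctions satisfy
\begin{equation}\label{tail}
\|f-f^{[G]}\|\le CG^{-\gamma},\qquad G\ge1.
\end{equation}
In particular, they belong to $L^4(\pi)$.
\end{proposition}

\begin{proof}
We follow the classical construction of Faber polynomials. Choose a nondegenerate closed interval $K'\subset(-1,\lambda)$, containing $K$ in its interior, with $\omega(\lambda,K')<1-a$. Let $\Phi$ map $\mathbb D\setminus K'$ conformally onto $\{R<|w|<1\}$, preserving the unit circle and fixing $1$. It commutes with conjugation, extends analytically across the unit circle, and satisfies $|\Phi(z)|=R^{\omega(z,K')}$. We can therefore choose $R<R_1<R_2<|\Phi(\lambda)|$ with $R_1^{1-a}<R_2$. Take a rational circle $\Gamma$ around $\lambda$ whose closed disc lies in $\{R_2<|\Phi|<1\}$ and contains no other spectral point. Define
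\[
F_n(z)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=1}\frac{\Phi(\zeta)^n}{\zeta-z}\,d\zeta,\qquad z\in\mathbb D.
\]
Its Taylor coefficients are real, and are Fourier coefficients of $\Phi^n$. The derivative of $\Phi^n$ is $O(n)$ on the circle, so Parseval and Cauchy--Schwarz give $|F_n|_1\le Cn$. Moving the contour to $\{|\Phi|=R_1\}$ gives
\[
F_n=O(R_1^n)\ \text{ on }K',\qquad F_n=\Phi^n+O(R_1^n)\ \text{ on and inside }\Gamma.
\]
These bounds persist when $F_n$ is replaced by a Taylor polynomial of high enough degree, as we now do.

Choose $i$ so that $\Sigma_i\setminus K'$ is a finite subset of $\spec(P)$. Let $W$ be the monic polynomial with simple zeros at these points. Put $q=WF_n/(Cn)$, with $C$ so large that $|q|_1<1$. For large $n$,
\[
\max_{\Sigma_i}|q|\le CR_1^n,\qquad \min_\Gamma|q|\ge R_2^n/(Cn),
\]
and hence $(\max_{\Sigma_i}|q|)^{1-a}<\min_\Gamma|q|$. Rational approximation gives the filter.

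Now take $a=1/2$, and omit the factor $x-\lambda$ from $W$. This gives a polynomial $p$ with $|p|_1<1$ and $t=|p(\lambda)|\in(0,1)$, such that $|p|\le t^{1+\gamma}$ on $\spec(P)\setminus\{\lambda\}$ for some $\gamma>1$. Bounded functions are dense and $\Pi$ has finite rank. So each unit eigenfunction is $\Pi h$ for some $h$ with $\|h\|_\infty\le C$. The function $h_k=p(P)^kh/p(\lambda)^k$ satisfies $\|h_k\|_\infty\le Ct^{-k}$ and $\|h_k-f\|\le Ct^{\gamma k}$. Since $f^{[G]}$ is the nearest function to $f$ that is bounded by $G$, \eqref{tail} follows. Finally, $\pi(|f|>2G)\le CG^{-2-2\gamma}$, so $f\in L^4(\pi)$.
\end{proof}

A valid filter turns an approximate eigenpair $(\theta,g)$ into an exact formula for $\lambda$.

\begin{proposition}\label{series}
Take a valid filter, let $D=\deg q$, and let $\theta\in[-1,1]$ lie inside $\Gamma$. There are a constant $A$ and real polynomials $p_{jk}^\pm$, for $j=1,2$ and $k\ge0$, with the following properties. They are determined by the filter and $\theta$, and $A$ is locally bounded in $\theta$. For every $g\in L^2(\pi)$, writing $r=(P-\theta)g$,
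\[
\deg p^\pm_{jk}\le(k+2)D,\qquad |p^\pm_{jk}|_1\le A,\qquad \|p^\pm_{jk}(P)g\|\le A\beta^k\|r\|.
\]
Moreover, with $\Lambda_j=\sum_{k\ge0}\tau^{-2k}\{\|p^+_{jk}(P)g\|^2-\|p^-_{jk}(P)g\|^2\}$,
\begin{equation}\label{identity}
(\lambda-\theta)\|\Pi g\|^2=\langle g,r\rangle-\Lambda_1,\qquad
\|\Pi g\|^2=\|g\|^2-\Lambda_2 .
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
u_{jk}(x)=\frac{\tau^{2k}}{2\pi\mathrm i}\oint_\Gamma
\frac{q(z)^2-q(x)^2}{x-z}\,\frac{dz}{(z-\theta)^jq(z)^{2k+2}}.
\]
This is a real polynomial of degree less than $2D$. As $|q|\ge\tau$ on $\Gamma$, the number $A=1+\sup_{j,k}|u_{jk}|_1$ is finite and locally bounded in $\theta$. Put
\[
p^\pm_{jk}(x)=\tfrac12\{1\pm u_{jk}(x)\}\,q(x)^k(x-\theta).
\]
The three bounds are immediate, and $(p^+_{jk})^2-(p^-_{jk})^2=u_{jk}\,q^{2k}(x-\theta)^2$. Summing a geometric series, uniformly for $x\in\spec(P)$, gives
\[
\sum_{k\ge0}\tau^{-2k}u_{jk}(x)q(x)^{2k}
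=\frac1{2\pi\mathrm i}\oint_\Gamma\frac{dz}{(z-\theta)^j(x-z)}
=\begin{cases}0,&x=\lambda,\\(x-\theta)^{-j},&x\ne\lambda.\end{cases}
\]
By the spectral theorem, $\Lambda_j=\langle g,(P-\theta)^{2-j}(I-\Pi)g\rangle$. This is \eqref{identity}.
\end{proof}

\section{Nested Monte Carlo}\label{MC}

\subsection{Starting points}

Our short runs start from states called roots. A random sequence $X_1,X_2,\dots$ is a \emph{root stream} if, for all $n$ and all $h\in L^2(\pi)$,
\begin{equation}\label{stream}
\E\,\frac1n\sum_{i=1}^nh(X_i)^2\le C\|h\|^2,\qquad
\E\Big\{\frac1n\sum_{i=1}^nh(X_i)-\pi h\Big\}^2\le\frac{C\|h\|^2}n .
\end{equation}
A stationary chain is a root stream, with $C=2/(1-\lambda)$. To imitate one, start anywhere, take $\lfloor\sqrt N\rfloor$ steps of $(I+P)/2$, and continue with $P$. The lazy chain is Harris ergodic, so the result can be coupled to equal a stationary chain with probability tending to one. This is our default construction. It needs no bound on the gap, and the coupling lets us assume \eqref{stream} in proving Theorem~\ref{main}.

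\citet{qhk} avoid burn-in altogether, and in their setting so can we. Suppose that $\pi$ has a density known up to a constant. Rejection sampling then gives exact draws from $\pi(\cdot\mid B)$, where $B$ is a set of positive mass on which that density is at most a known multiple of a proposal density. Start independent tours from these draws, stop each just before it returns to $B$, and concatenate them. \citet{douc} use such tours for sampling.

To verify \eqref{stream} for tours, recall Kac's formula $\E\sum_{\rm tour}h=\pi h/\pi(B)$. If $h$ vanishes on $B$, then
\[
|\langle h,Ph\rangle|\le\langle|h|,P|h|\rangle\le\{\lambda+(1-\lambda)\pi(B^c)\}\|h\|^2.
\]
Hence $U=\sum_{s\ge0}(P1_{B^c})^s$ is a bounded operator, and
$\E(\sum_{\rm tour}|h|)^2\le2\langle|h|,U|h|\rangle/\pi(B)\le C\|h\|^2$ for every $h\in L^2(\pi)$. The first $n$ states lie in the first $n$ tours, which gives the first bound in \eqref{stream}. For the second, apply Doob's inequality to the sums of $h-\pi h$ over complete tours, and bound the incomplete tour by the largest of the first $n$ absolute sums.

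\subsection{Small squared norms}

The next lemma gains a factor $b$ over ordinary Monte Carlo, up to a logarithm.

\begin{lemma}\label{nested}
Suppose that $|g|\le G$, $|p|_1\le A$ and $\|p(P)g\|\le AGb$, where $0<b\le1/2$. For each $T>0$, there is an estimator of $\|p(P)g\|^2$ with root mean squared error at most
\[
C(AG)^2\,b\,\min\{b,\ T^{-1/2}\log^{3/2}(1/b)\}.
\]
It uses at most $T$ roots and at most $T$ runs of length $\deg p$. The constant depends only on the one in \eqref{stream}.
\end{lemma}

\begin{proof}
Rescale so that $AG=1$, and put $h=p(P)g$. The estimator $0$ attains the first term of the minimum, so consider the second. Write $p(x)=\sum_lp_lx^l$. A run $x=Y_0,Y_1,\dots$ yields the variable $\sum_lp_lg(Y_l)\in[-1,1]$, whose mean is $h(x)$.

Let $J=\lceil\log_2(1/b)\rceil$ and $L=\lceil32\log(1/b)\rceil$. Given iid runs from $x$, let $V_j$ be the mean of the first $L4^j$ such variables. Let $j^*$ be the least $j\in\{1,\dots,J-1\}$ with $|V_j|>2^{-j}$, or $J$ if there is none. Let $V_j'$ and $V_j''$ be the means of two further independent batches of $4^j$ runs from $x$, and set
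\[
Z_j=1\{j^*=j\}\,V_j'V_j'',\qquad 1\le j\le J.
\]
Simulating $Z_j$ takes $(L+2)4^j$ runs, and $\sum_j\E_xZ_j=h(x)^2$.

Hoeffding's inequality gives $\PP_x(|V_j-h(x)|\ge2^{-j-1})\le2e^{-L/8}\le2b^4$. Outside an event of probability $4b^4$, therefore, $j^*=j$ implies $|h(x)|\le3\cdot2^{-j}$, and also $|h(x)|\ge2^{-j-1}$ unless $j=J$. Hence
\[
\E_xZ_j^2\le\PP_x(j^*=j)\{h(x)^2+4^{-j}\}^2
\le100\cdot16^{-j}\,1\{|h(x)|\ge2^{-j-1}\text{ or }j=J\}+16b^4 .
\]
The set in the indicator has $\pi$-measure at most $4^{j+1}b^2$, and $b^2\le4^{1-j}$. Thus $\int\E_xZ_j^2\,\pi(dx)\le C4^{-j}b^2$.

Let $t_j=T/\{J(L+2)4^j\}$. Simulate $Z_j$ independently at each of the first $\lfloor t_j\rfloor$ roots and average, using $0$ if $t_j<1$. In both cases the root mean squared error for $\int\E_xZ_j\,\pi(dx)$ is at most $C2^{-j}bt_j^{-1/2}$, by \eqref{stream}. Summing over $j$ gives an error of at most $CbJ\{J(L+2)/T\}^{1/2}$.
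\end{proof}

\subsection{The pilot}

Fix a sequence of sets generating $\mathcal U$. The first $\lfloor\log_2\log N\rfloor$ of them divide $S$ into at most $\log N$ \emph{cells}. A \emph{step function} depends on its arguments only through their cells.

Take $\lfloor\sqrt N\rfloor$ roots, and draw two independent successors $Y,Y'$ of each root $X$. Write $\hE$ for the average over these triples, and $\E_\pi$ for the corresponding expectation when $X\sim\pi$. Each of the at most $\log^3N$ joint cell frequencies has root mean squared error $O(N^{-1/4})$. So, with probability tending to one,
\begin{equation}\label{good}
|\hE F-\E_\pi F|\le N^{-1/5}\sup|F|\quad\text{for all step functions }F(X,Y,Y').
\end{equation}
For step functions $\phi(x,y)$ and $h(x)$, define
\begin{gather*}
[\phi]=|\hE\,\phi(X,Y)\phi(X,Y')|^{1/2},\qquad e(h,t)=[\,h(y)-th(x)\,]+1/\log N,\\
\hat\NN(\phi)=\sum_{\text{cells }B}\big\{\hE1_B(X)\cdot\hE1_B(X)\phi(X,Y)^2\big\}^{1/2}.
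\end{gather*}
These estimate $\|\bar\phi\|$, $\|(P-t)h\|$ and $\NN(\phi)$, respectively. Fix also an enumeration of the filters.

\algrule
\noindent Algorithm 1: The pilot.
\begin{enumerate}
\item Let $\mathcal H$ be spanned by the indicators of the cells $B$ with $\hE1_B(X)\ge\log^{-2}N$. On $\mathcal H$, diagonalize the quadratic form $\hE h(X)h(Y)$ relative to $\hE h(X)^2$. Call the eigenvalues $\theta_0\ge\theta_1\ge\cdots$ and the orthonormal eigenvectors $g_0,g_1,\dots$. Put $\theta=\theta_1$, and form $\hat\Sigma_i$ from these eigenvalues as $\Sigma_i$ is formed from the spectrum of $P$.
\item Let $\hat d$ be the least $j\ge1$ for which either $\theta_{j+1}$ does not exist or
$\theta_1-\theta_{j+1}>2e(g_1,\theta_1)+2e(g_{j+1},\theta_{j+1})$.
\item Among the first $N$ filters, select the first such that $\max_{\hat\Sigma_i}|q|<\beta$ and $\Gamma$ encloses $\theta_1$, but neither $\theta_0$ nor (if it exists) $\theta_{\hat d+1}$.
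\item Let $G$ be the largest integer in $[3,\log N]$ with $e(g_1^{[G]},\theta)\le1/(G\log^3G)$. Put $g=g_1^{[G]}$, $\varepsilon=1/(G\log^3G)$ and $\phi_0(x,y)=g(x)\{g(y)-\theta g(x)\}$.
\item Among antisymmetric step functions bounded by $\log N$, let $c$ minimize
$\hat\NN(\phi_0+c)+2(1-\theta)^{-1/2}[c]$.
Put $\phi=\phi_0+c$, $\hat\sigma_N=\hat\NN(\phi)$ and $\eta=[c]+1/\log G$.
\end{enumerate}
If $a<1/2$, replace Steps 4 and 5 by $g=g_1$, $G=\log N$, $\varepsilon=3$, $\eta=1/10$ and $\phi=\phi_0$, with $\phi_0$ given by the same formula.
\algrule

As before, write $r=(P-\theta)g$. The following proposition is proved in Appendix~\ref{apppilot}. None of its limits comes with a rate, and none is needed.

\begin{proposition}\label{pilot}
Let $\omega<1-a$. The following statements hold uniformly on the event \eqref{good}. For large $N$, the selected filter is valid and belongs to a fixed finite set, $|g|\le G$, and $\|r\|\le\varepsilon$. Also $\theta\to\lambda$ and $\|\Pi g\|\to1$. If $a=1/2$ and $f_N=\Pi g/\|\Pi g\|$, then
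\[
G\to\infty,\qquad\eta\to0,\qquad\|\phi_0-\phi_{f_N}\|_Q\to0,\qquad\hat\sigma_N-\sigma(f_N)\to0,
\]
and $\|\bar\phi\|\le\eta$ for large $N$.
\end{proposition}

\subsection{The estimator}

For $x$ in a cell $B$, let $s(x)=\{\hE1_B(X)\phi(X,Y)^2/\hE1_B(X)\}^{1/2}$, with $0/0=0$. If $a=1/2$, then $\hE s(X)=\hat\sigma_N$, and we set
\[
m(x)=1+\lfloor s(x)/\eta\rfloor,\qquad n=\lfloor(1-\sqrt\eta)\,\eta N/\hat\sigma_N\rfloor.
\]
If $a<1/2$, set $m\equiv1$ and $n=\lfloor\eta N\rfloor$.

\algrule
\noindent Algorithm 2: Estimating $\lambda$ from a new, independent root stream.
\begin{enumerate}
\item For $i\le n$, draw $m(X_i)$ independent successors $Y_{il}$ of $X_i$. Put
\[
M_1=\frac1n\sum_{i=1}^n\frac1{m(X_i)}\sum_{l=1}^{m(X_i)}\phi(X_i,Y_{il}),\qquad
M_2=\frac1n\sum_{i=1}^ng(X_i)^2.
\]
\item Estimate each $\|p_{jk}^\pm(P)g\|^2$ by Lemma~\ref{nested}, with
$b_k=\beta^k\varepsilon/G$ and $T_k=\eta N/\{4D(k+2)^3\}$.
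Substitute the estimates in the series $\Lambda_j$ to obtain $\hat\Lambda_j$. Only finitely many terms are nonzero.
\item Return $\hat\lambda_N=\theta+(M_1-\hat\Lambda_1)/(M_2-\hat\Lambda_2)$.
\end{enumerate}
\algrule

All parts of Algorithm 2 share the same roots. The total number of transitions is known once the pilot and the roots have been drawn. If the budget $N$ would be exceeded, or if any step is undefined, we stop and return $\hat\lambda_N=0$ and $\hat\sigma_N=1$. With the default root stream, this is a simulation scheme that does not depend on $P$.

\begin{theorem}\label{main}
Let $a\in(0,1/2]$, and suppose that \eqref{A} holds with $\omega<1-a$. Then $\hat\lambda_N-\lambda=O_P(N^{-a})$. If $a=1/2$, then
\[
\frac{\sqrt N(\hat\lambda_N-\lambda)}{\hat\sigma_N}\Rightarrow\mathrm N(0,1),\qquad
\hat\sigma_N=\sigma(f_N)+o_P(1)\le\sqrt{1-\lambda^2}+o_P(1),
\]
where $f_N$ is a unit eigenfunction. In particular, this holds for every compact $P$ with $\lambda>0$.
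\end{theorem}

\begin{proof}
Condition on a pilot satisfying \eqref{good}, and ignore the budget for the moment. By \eqref{identity},
\begin{equation}\label{error}
\hat\lambda_N-\lambda=
\frac{(M_1-\langle g,r\rangle)-(\hat\Lambda_1-\Lambda_1)-(\lambda-\theta)\{(M_2-\|g\|^2)-(\hat\Lambda_2-\Lambda_2)\}}{M_2-\hat\Lambda_2}.
\end{equation}
Antisymmetry of $c$ gives $\pi\bar\phi=\langle g,r\rangle$. Proposition~\ref{series} and Lemma~\ref{nested} give
\begin{equation}\label{corr}
\E|\hat\Lambda_j-\Lambda_j|\le CG^2\sum_{k\ge0}\tau^{-2k}\,b_k\min\{b_k,\ T_k^{-1/2}\log^{3/2}(1/b_k)\}.
\end{equation}
We use repeatedly that $g$, $\phi$, $s$ and $1/\eta$ are bounded by powers of $\log N$.

Suppose first that $a<1/2$. Choose $a'\in(a,1/2)$ such that $\beta^{1-a'}<\tau$ for each of the finitely many possible filters. Since $\min(x,y)\le x^{1-2a'}y^{2a'}$, the right side of \eqref{corr} is at most
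\[
C(\log N)^CN^{-a'}\sum_k(k+2)^3(\beta^{1-a'}/\tau)^{2k}=o(N^{-a}).
\]
The errors of $M_1$ and $M_2$ are $O_P((\log N)^CN^{-1/2})$, and the denominator of \eqref{error} tends to $1$. At most $3\eta N+O(\sqrt N)$ transitions are used. This settles the case $a<1/2$.

Now let $a=1/2$. Then $\hat\sigma_N$ is bounded away from $0$ and $\infty$, so $n$ is of order $\eta N$. Since $\beta<\tau^2$ and $\eta\ge1/\log G$, the right side of \eqref{corr} is at most
\[
\frac{CG\varepsilon\log^{3/2}(G/\varepsilon)}{\sqrt{\eta N}}\sum_k(k+2)^3\Big(\frac\beta{\tau^2}\Big)^k
\le\frac C{\sqrt N\log G}=o(N^{-1/2}).
\]
Next, $|\lambda-\theta|\le\|r\|/\|\Pi g\|\le2\varepsilon$ and $M_2-\|g\|^2=O_P(G/\sqrt n)$, so their product is $o_P(N^{-1/2})$. The denominator of \eqref{error} again tends to $1$. Because $\|\bar\phi\|\le\eta$,
\[
\frac1n\sum_{i=1}^n\bar\phi(X_i)-\langle g,r\rangle=O_P(\eta/\sqrt n)=o_P(N^{-1/2}).
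\]
It remains to study
\[
W_N=\frac{\sqrt N}n\sum_{i=1}^n\frac1{m(X_i)}\sum_{l=1}^{m(X_i)}\{\phi(X_i,Y_{il})-\bar\phi(X_i)\}.
\]
Given the roots, this is a sum of independent centered terms that are uniformly $o(1)$. By \eqref{stream}, its conditional variance is
\[
\frac{\eta N}n\Big\{\E_\pi\frac{\phi(X,Y)^2}{\eta\,m(X)}-\E_\pi\frac{\bar\phi(X)^2}{\eta\,m(X)}+o_P(1)\Big\}.
\]
The factor in front is $\hat\sigma_N+o(1)$, and the second expectation is at most $\eta$. By \eqref{good}, the first expectation is $\hE\{s^2/(\eta m)\}+o(1)$. This equals $\hat\sigma_N+o(1)$, because $s-\eta\le s^2/(\eta m)\le s$. The conditional variance is thus $\hat\sigma_N^2+o_P(1)$. Lindeberg's theorem gives $W_N/\hat\sigma_N\Rightarrow\mathrm N(0,1)$, and \eqref{error} becomes
\begin{equation}\label{linear}
\sqrt N(\hat\lambda_N-\lambda)=W_N+o_P(1).
\end{equation}

Finally we check the budget. The pilot, the roots and Step 2 use $O(\eta N)$ transitions. By \eqref{stream} and \eqref{good}, $n^{-1}\sum_is(X_i)=\hat\sigma_N+O_P(N^{-1/6})$. Hence Step 1 uses at most
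\[
n+\eta^{-1}\sum_is(X_i)\le(1-\sqrt\eta)N+O_P(\eta N)
\]
transitions. Since $\eta\to0$, the total is below $N$ with probability tending to one.
\end{proof}

Thus, when $\omega<1/2$, the interval $\hat\lambda_N\pm z_{\alpha/2}\hat\sigma_N/\sqrt N$ has limiting coverage exactly $1-\alpha$. The bound $\sqrt{1-\lambda^2}$ on its limiting scale involves neither the dimension nor the rest of the spectrum.

\section{Efficiency of the algorithm}\label{efficiency}

We first show that the constant $\sigma(f)$ cannot be reduced. For a bounded, measurable, symmetric function $\psi$ on $S\times S$, let
\[
P_\psi(x,dy)=\frac{e^{\psi(x,y)}P(x,dy)}{\int e^{\psi(x,y')}P(x,dy')}.
\]
This kernel is reversible, with stationary pair distribution proportional to $e^\psi Q$. Write $\E_\psi$ for expectation when queries are answered by $P_\psi$.

\begin{theorem}\label{constant}
Suppose that \eqref{A} holds, $\omega<1/2$, and $\lambda$ is simple with unit eigenfunction $f$. Let $\ell:[0,\infty)\to[0,\infty)$ be bounded, continuous and nondecreasing, and let $Z\sim\mathrm N(0,1)$. Every simulation scheme satisfies
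\[
\sup_{\Psi}\ \liminf_{N\to\infty}\ \max_{\psi\in\Psi}\
\E_{\psi/\sqrt N}\,\ell\big(\sqrt N\,|T_N-\lambda_1(P_{\psi/\sqrt N})|\big)\ \ge\ \E\,\ell(\sigma(f)|Z|),
\]
where $\Psi$ ranges over finite sets of bounded symmetric functions. Equality holds for $\hat\lambda_N$ with $a=1/2$ and the default root stream.
\end{theorem}

The second result shows that the condition on $\omega$ in Theorem~\ref{main} is sharp, apart from the case of equality. The failure occurs at one fixed chain, so it rules out even pointwise rates.

\begin{theorem}\label{exponent}
Let $0<\rho<\lambda_*<1$ and $a>1-\omega(\lambda_*,[0,\rho])$. Let $J\subset(\rho,1)$ be an open interval containing $\lambda_*$. For every simulation scheme on $S=\R$, there is a uniformly ergodic reversible chain such that $P$ is non-negative, $K\subset[0,\rho]$, $\lambda_1\in J$ is simple, and $N^a(T_N-\lambda_1)$ is not bounded in probability.
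\end{theorem}

The proofs are in Appendices~\ref{appconstant} and~\ref{appexponent}. Since $\omega(\lambda_*,[0,\rho])\to1$ as $\rho\uparrow\lambda_*$, isolation of $\lambda_1$ alone guarantees no fixed polynomial rate.

\section{Examples}\label{examples}

\subsection{Data augmentation}

Let $P$ be the operator of a Harris ergodic DA chain built from a joint density $\pi_{U,V}$ on a product $S_U\times S_V$ of countably generated spaces. Theorem~\ref{main} applies to $P$ directly. One can also treat the two conditional draws as separate queries. They define a kernel $H$ on the disjoint union of $S_U$ and $S_V$, which moves from $u$ by $\pi_{V|U}(\cdot|u)$ and from $v$ by $\pi_{U|V}(\cdot|v)$.

\begin{corollary}\label{DA}
Suppose that $P$ is compact and $\lambda_1>0$. Apply the estimator with $a=1/2$ to $H$, with a budget of $2N$ conditional draws, and square it. The result estimates $\lambda_1$ at rate $N^{-1/2}$ and is asymptotically normal after studentization, with asymptotic variance at most $2\lambda_1(1-\lambda_1)$. If $P$ is trace-class and $\lambda_1$ is simple, it is locally asymptotically minimax, in the sense of Theorem~\ref{constant}, within the class of trace-class DA chains.
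\end{corollary}

\begin{proof}
The kernel $H$ is Harris recurrent and reversible with respect to $(\pi_U+\pi_V)/2$. Its operator has off-diagonal blocks $T$ and $T^*$, where $T$ is conditional expectation given $V$ and $P=T^*T$. So $H$ is compact, with nonzero eigenvalues $\pm\sqrt{\lambda_i}$. Theorem~\ref{main} and the delta method give the variance bound $4\lambda_1(1-\lambda_1)/2$.

The kernel $H_\psi$ arises in the same way from the joint density proportional to $e^\psi\pi_{U,V}$. A DA operator is trace-class exactly when $\iint\pi_{U,V}^2/(\pi_U\pi_V)<\infty$ \citep[Theorem~2]{qhk}, and a bounded tilt preserves this condition. Hence all the alternatives in Theorem~\ref{constant} belong to the class. Its proof applies to $\lambda_1(H)^2$ with the derivative multiplied by $2\lambda_1(H)$.
\end{proof}

The corollary covers the trace-class probit and linear regression samplers treated by \citet{qhk}, with no importance density to choose and no moment condition to verify.

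\subsection{Gaussian chain}

In the toy example of \citet{qhk}, $(U,V)$ is bivariate normal and $\lambda_i=\lambda^i$. Here $u_k-l_k$ has order $\lambda^k$, while their variance analysis suggests a sampling error of order $\lambda^{-k}N^{-1/2}$. Balancing the two suggests the rate $N^{-1/4}$, up to logarithms. For $H$, the eigenfunction is the standardized coordinate, and Lemma~\ref{sigma} gives $\sigma(f)^2\le(\E|Z|)^2(1-\lambda)$. So Corollary~\ref{DA} yields the rate $N^{-1/2}$, with asymptotic variance below $1.28\,\lambda(1-\lambda)$.

\subsection{Non-compact operators}

By \eqref{koebe}, the central limit theorem holds for every non-negative chain with $\lambda_1=0.9$ and essential spectrum in $[0,0.86]$. In general, $1-\kappa(x)=\{(1-x)/(1+x)\}^2$. So as $\lambda_1\to1$, the threshold is reached when $1-\rho\sim\sqrt2\,(1-\lambda_1)$.

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

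\section{Proof of Proposition~\ref{pilot}}\label{apppilot}

We work on the event \eqref{good}. There $|[\phi]-\|\bar\phi\||\le N^{-1/10}\sup|\phi|$ for every step function $\phi$. In particular, for large $N$, all step functions $h$ bounded by $\log N$ and all $|t|\le2$ satisfy
\begin{equation}\label{resid}
\|(P-t)h\|\le e(h,t)\le\|(P-t)h\|+2/\log N.
\end{equation}

\emph{Step 1.} If $h\in\mathcal H$ and $\hE h(X)^2=1$, then $|h|\le\log N$. So the two empirical forms differ from $\langle h,Ph\rangle$ and $\|h\|^2$ by $o(1)$, uniformly over such $h$. The discarded cells have total mass $o(1)$. By martingale convergence, the distance from any fixed element of $L^2(\pi)$ to $\mathcal H$ tends to zero. The max--min formula now gives $\theta_j\to\lambda_j$ for each $j$, and similarly at the bottom of the spectrum. Hence $\hat\Sigma_i\to\Sigma_i$ in Hausdorff distance for each $i$. In finite dimensions $\mathcal H=L^2(\pi)$ eventually, and statements about nonexistent eigenvalues are to be omitted.

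The $g_j$ are asymptotically orthonormal in $L^2(\pi)$, and $\langle g_j,Pg_j\rangle\to\lambda_j$. If $g_j$ is asymptotically orthogonal to the spectral subspace of $(\lambda_j,1]$, its spectral measure must therefore concentrate at $\lambda_j$. Applying this in turn shows that $g_0$ is asymptotically constant, that $g_1,\dots,g_d$ are asymptotically an orthonormal basis of the eigenspace, and that the spectral measure of $g_{d+1}$ concentrates at $\lambda_{d+1}$. Thus $e(g_j,\theta_j)\to0$ for $j\le d+1$.

\emph{Step 2.} For $1\le j\le d$ and large $N$,
\[
|\theta_j-\lambda|\le\|(P-\theta_j)g_j\|/\|\Pi g_j\|\le2e(g_j,\theta_j).
\]
So the test defining $\hat d$ fails for $j<d$. It succeeds for $j=d$, since $\lambda_{d+1}<\lambda$. Hence $\hat d=d$.

\emph{Step 3.} The filter of Proposition~\ref{exist} passes for large $N$. Consider one of the finitely many filters before it. If $\max_{\Sigma_i}|q|>\beta$, it eventually fails. Otherwise its circle avoids $\lambda_0$, $\lambda_1$ and $\lambda_{d+1}$. For large $N$ it can then pass only if the circle encloses $\lambda_1$ and neither of the other two, in which case it is valid. This proves everything claimed for $a<1/2$, where $\|r\|\le2\|g_1\|\le3$.

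\emph{Step 4.} Let $a=1/2$. The function $g_1$ is within $o(1)$ of a unit eigenfunction. For fixed $G'$, \eqref{tail} and \eqref{resid} give $e(g_1^{[G']},\theta)\le C(G')^{-\gamma}+o(1)$. As $\gamma>1$, every sufficiently large $G'$ is eventually admissible, so $G\to\infty$. Thus $g$ is also within $o(1)$ of a unit eigenfunction, and $\|\Pi g\|\to1$.

By \eqref{resid}, $\|r\|\le\varepsilon$. Since $\theta$ stays away from the rest of the spectrum, $\|g-\Pi g\|\le C\varepsilon$. Truncation is a contraction that fixes $g$, so
\[
\|g-(\Pi g)^{[G]}\|_{L^4}^2\le2G\,\|g-\Pi g\|\le CG\varepsilon\to0.
\]
Also $(\Pi g)^{[G]}-\Pi g\to0$ in $L^4(\pi)$, because the eigenspace is a finite-dimensional subspace of $L^4(\pi)$. Hence $g-f_N\to0$ in $L^4(\pi)$, and $\|\phi_0-\phi_{f_N}\|_Q\to0$ by H\"older's inequality.

\emph{Step 5.} Define $\NN_N$ as $\hat\NN$, with $\E_\pi$ in place of $\hE$. It is a norm with $\NN\le\NN_N\le\|\cdot\|_Q$. By martingale convergence, $\NN_N\to\NN$ pointwise on $L^2(Q)$. By \eqref{good}, the objective in Step 5 differs by $o(1)$, uniformly in $c$, from
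\[
\NN_N(\phi_0+c)+2(1-\theta)^{-1/2}\|\bar c\|.
\]
Fix $\delta>0$, and choose a finite $\delta$-net of the compact set of functions $\phi_f$ in $L^2(Q)$. For each point $\phi_f$ of the net, choose $c'\in\CC$ with $\NN(\phi_f+c')\le\sigma(f)+\delta$, and an antisymmetric step function within $\delta$ of $c'$. These finitely many step functions are admissible for large $N$. So the minimum is at most $\sigma(f_N)+C\delta+o(1)$, and hence at most $\sigma(f_N)+o(1)$. On the other hand, Lemma~\ref{sigma}(a) gives
\[
\NN_N(\phi_0+c)\ge\sigma(f_N)-\sqrt2\,(1-\lambda)^{-1/2}\|\bar c\|-o(1).
\]
Since $2>\sqrt2$, the minimizer has $\|\bar c\|\to0$, and $\hat\sigma_N-\sigma(f_N)\to0$. Thus $\eta\to0$. Finally, $\bar\phi=gr+\bar c$, so for large $N$,
\[
\|\bar\phi\|\le\log^{-3}G+[c]+N^{-1/10}\log N\le\eta. \tag*{$\square$}
\]

\section{Proof of Theorem~\ref{constant}}\label{appconstant}

For bounded symmetric $\psi$, the map $t\mapsto P_{t\psi}$ is analytic near $0$ in operator norm on $L^2(\pi)$. Its derivative at $0$ sends $h$ to the function $x\mapsto\operatorname{cov}_x\{\psi(x,Y),h(Y)\}$, where $Y\sim P(x,\cdot)$. The stationary laws of these kernels define equivalent $L^2$ norms. Perturbation of a simple isolated eigenvalue therefore gives
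\begin{equation}\label{deriv}
\lambda_1(P_{t\psi})=\lambda+t\langle\psi,\phi_f\rangle_Q+O(t^2).
\end{equation}

\emph{A least favorable direction.} Apply the Hahn--Banach theorem on $\{\phi\in L^2(Q):\bar\phi=0\}$. It gives a linear functional that is bounded by $\NN$, vanishes on $\CC$, and equals $\sigma(f)$ at $\phi_f$. Since $\NN\le\|\cdot\|_Q$, the functional is $\langle w,\cdot\rangle_Q$ for some $w$ with $\bar w=0$. Testing it on $1_B(x)w(x,y)$, for all $B$, shows that $\int w(x,y)^2P(x,dy)\le1$ for almost every $x$.

The antisymmetric function $w(x,y)-w(y,x)$ is orthogonal to $\CC$, as is every $\nabla u$. By Lemma~\ref{sigma}(a), it equals $\nabla u$ for some $u$. So $w(x,y)-u(x)$ is symmetric. Truncation preserves symmetry and does not increase variances. For any $\delta\in(0,\sigma(f))$, we thus obtain a bounded symmetric $\psi$ with
\[
\langle\psi,\phi_f\rangle_Q\ge\sigma(f)-\delta,\qquad v(x):=\operatorname{var}_x\psi(x,Y)\le1
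\]
for all $x$ outside a null set $B_0$. The set $B=\bigcup_{k\ge0}\{x:P^k(x,B_0)>0\}$ is null, and $P(x,B)=0$ for $x\notin B$. Setting $\psi=0$ when either argument lies in $B$ makes $v\le1$ everywhere.

\emph{The lower bound.} We may assume that the scheme makes exactly $N$ queries $x_i$, with answers $Y_i$. Consider the kernels $P_{h\psi/\sqrt N}$, $h\in\R$. Enlarge the experiment by revealing with each answer an independent normal variable $Z_i$, with mean $h\{(1-v(x_i))/N\}^{1/2}$ and variance $1$. By Taylor expansion, the log likelihood ratio against $h=0$ is $hU_N-h^2/2+O(N^{-1/2})$, where
\[
U_N=N^{-1/2}\sum_{i=1}^N\big\{\psi(x_i,Y_i)-\bar\psi(x_i)+\sqrt{1-v(x_i)}\,Z_i\big\}.
\]
Under $h=0$, the terms in braces are martingale differences with conditional variance $1$ and bounded fourth moments. So $U_N\Rightarrow\mathrm N(0,1)$, and the experiment is locally asymptotically normal with information $1$.

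In such an experiment, suppose that a parameter has the expansion $\lambda+h\dot\lambda/\sqrt N+o(N^{-1/2})$. The H\'ajek--Le Cam theorem states that the local asymptotic minimax risk over finite sets of $h$ is at least $\E\ell(|\dot\lambda Z|)$ \citep[Theorem~3.11.5]{vw}. By \eqref{deriv}, $\dot\lambda\ge\sigma(f)-\delta$. Let $\delta\to0$.

\emph{Attainment.} Fix any bounded symmetric $\psi$. The likelihood ratio of $P_{\psi/\sqrt N}$ against $P$, over at most $N$ queries, has second moment at most $(1+C/N)^N$. So statements of convergence in probability under $P$, including \eqref{linear}, remain true under $P_{\psi/\sqrt N}$.

Under this kernel, given the pilot and the roots, $W_N$ is still a sum of independent, uniformly small terms. Its conditional variance changes by a factor $1+o(1)$. Its conditional mean is
\[
\frac1n\sum_{i=1}^n\operatorname{cov}_{X_i}(\phi,\psi)+o(1)
=\langle\phi,\psi\rangle_Q-\langle\bar\phi,\bar\psi\rangle+o_P(1)
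=\langle\phi_f,\psi\rangle_Q+o_P(1),
\]
since the antisymmetric function $c$ is orthogonal to $\psi$. Together with \eqref{deriv}, this gives
$\sqrt N\{\hat\lambda_N-\lambda_1(P_{\psi/\sqrt N})\}\Rightarrow\mathrm N(0,\sigma(f)^2)$, and equality follows. \hfill$\square$

\section{Proof of Theorem~\ref{exponent}}\label{appexponent}

Call a scheme \emph{local} if each of its $N$ steps requests either a fresh stationary draw or a successor of a state already produced. It then builds a rooted forest on $\{1,\dots,N\}$.

Let $\mu$ be a finitely supported probability measure on $[0,1)$. Attach to each atom $x$ an independent Gaussian autoregression with coefficient $x$ and stationary law $\mathrm N(0,1)$. In the \emph{scalar experiment} $\mu$, a local scheme runs these autoregressions jointly. At each vertex $u$ it observes only their sum $Y_u$ with weights $\sqrt{\mu\{x\}}$. On a fixed forest, $Y$ is Gaussian, with covariance $\int x^jd\mu$ at graph distance $j$ and $0$ between different trees.

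\begin{lemma}\label{tree}
Suppose that $\mu\{0\}\ge\epsilon$ and $\mu'\{0\}\ge\epsilon$, where $\epsilon>0$. Put $\Delta_j=\int x^jd(\mu'-\mu)$. For any local scheme, the total variation distance between the two scalar experiments is at most
\[
\frac N{2\epsilon}\sum_{j\ge0}(j+1)|\Delta_j|.
\]
\end{lemma}

\begin{proof}
Fix the seed, so that the forest is a function of the data $y$. Under $\mu_t=(1-t)\mu+t\mu'$, the density $p_t(y)$ is the centered Gaussian density with the covariance $\Sigma$ of that forest. Write $\Delta=\partial_t\Sigma$, and note that $\tr\Delta=N\Delta_0=0$.

The atom at $0$ lets us split off from $Y_u$ a term $\sqrt\epsilon\,\xi_u$, where $\xi_u$ is a standard normal variable drawn afresh at step $u$. Given $Y=y$, the vector $\xi$ has mean $\sqrt\epsilon\,\Sigma^{-1}y$ and covariance $I-\epsilon\Sigma^{-1}$. This is the same as for a fixed forest, because the forest depends only on $y$. Therefore
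\[
\partial_t\log p_t(y)=\tfrac12\{y^T\Sigma^{-1}\Delta\Sigma^{-1}y-\tr(\Sigma^{-1}\Delta)\}
=\frac1{2\epsilon}\,\E_t(\xi^T\Delta\xi\mid Y=y).
\]
Let $S_{w,j}$ be the sum of $\xi_u$ over the vertices $u$ exactly $j$ generations below $w$. Telescoping over the common ancestors of each pair of vertices gives
\[
\xi^T\Delta\xi=\sum_w\sum_{j,k\ge0}\big(\Delta_{j+k}-1\{w\text{ has a parent}\}\Delta_{j+k+2}\big)S_{w,j}S_{w,k}.
\]
The position of $u$ is decided before $\xi_u$ is drawn. So $\E_tS_{w,j}^2$ is the expected number of terms in $S_{w,j}$, and $\sum_w\E_tS_{w,j}^2\le N$. By Cauchy--Schwarz, $\E_t|\xi^T\Delta\xi|\le2N\sum_j(j+1)|\Delta_j|$. The total variation distance is at most $\frac12\int_0^1\E_t|\partial_t\log p_t|\,dt$, and the claim follows.
\end{proof}

The next lemma is a dual form of the familiar instability of analytic continuation.

\begin{lemma}\label{match}
Let $\rho<\lambda<1$, $a>1-\omega(\lambda,[0,\rho])$ and $\lambda'=\lambda+3N^{-a}$. There are signed measures $\nu_N$ of total mass zero, each supported on finitely many rationals in $[0,\rho]$, whose total variations tend to zero and which satisfy
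\[
N\sum_{j\ge0}(j+1)\Big|(\lambda')^j-\lambda^j-\int x^jd\nu_N\Big|\to0.
\]
\end{lemma}

\begin{proof}
Choose $R\in(\lambda,1)$ and $\omega'>\max(0,1-a)$ such that, in the disc of radius $R$, the harmonic measure of $[0,\rho]$ is at least $\omega'$ on a complex neighborhood of $\lambda$. For a real polynomial $F$, let $m_1(F)=\max_{[0,\rho]}|F|$ and $m_2(F)=\max_{|z|=R}|F|$. The maximum principle for $\log|F|$ (the two-constants theorem) gives, on that neighborhood,
\[
|F|\le m_1^{\omega'}m_2^{1-\omega'}\le N^{1-\omega'}(m_1+m_2/N).
\]
By Cauchy's estimate, $|F(\lambda')-F(\lambda)|\le\delta_N(m_1+m_2/N)$, where $\delta_N=CN^{1-\omega'-a}\to0$.

Embed the polynomials in the direct sum of the spaces of continuous functions on $[0,\rho]$ and on $\{|z|=R\}$. By Hahn--Banach and the Riesz representation theorem, there is a signed measure $\nu_N$ on $[0,\rho]$, of total variation at most $\delta_N$, with
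\[
\Big|(\lambda')^j-\lambda^j-\int x^jd\nu_N\Big|\le\delta_NR^j/N,\qquad j\ge0.
\]
Adding an atom of size at most $\delta_N/N$ at $0$ makes the total mass zero and changes no other moment. Finally, move the mass to a fine rational grid. As $\rho<1$, this changes the weighted sum of moments by as little as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponent}]
Suppose that a scheme has error $O_P(N^{-a})$ at every chain of the stated kind. Decreasing $a$ slightly, we may assume that the error is $o_P(N^{-a})$. Choose a compact interval $J'\subset J$ around $\lambda_*$ on which $a>1-\omega(\cdot,[0,\rho])$, and choose $\zeta>0$ with $(1-\zeta)J'\subset J$.

\emph{A family of chains.} Let $d_1,d_2,\dots$ list each rational in $[0,\rho]$ infinitely often. Put $D_\lambda=\operatorname{diag}(\lambda,d_1,d_2,\dots)$, with coordinates indexed from $0$. Let $\mathcal A_0$ consist of the matrices $OD_\lambda O^T$, where $\lambda$ is interior to $J'$ and $O$ is an orthogonal transformation of finitely many coordinates. Let $\mathcal A$ be its closure in Hilbert--Schmidt distance, which is a complete metric space. Each $A\in\mathcal A$ has a simple eigenvalue $\lambda(A)\in J'$, continuous in $A$. The rest of its spectrum lies in $[0,\rho]$.

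The chain $X'=AX+(I-A^2)^{1/2}Z$ on $\R^{\mathbb N}$, where $Z$ has iid standard normal coordinates, is reversible with respect to the law of $Z$. Its operator is the direct sum of the symmetric tensor powers of $A$ \citep[Chapter~4]{janson}. It is thus non-negative, and its spectrum outside $[0,\rho]$ consists of finitely many simple eigenvalues $\lambda(A)^k$, $k\ge0$.

\emph{Reduction to local schemes.} Fix a Borel injection $\iota:\R^{\mathbb N}\to[1,2]$. For a continuous function $w$ on $[1,2]$, call the points $(x,w(\iota x))$ of $\R^{\mathbb N}\times\R$ \emph{marked}. Define a kernel $P_{A,w}$ as follows. From a marked point, update $x$ by the Gaussian step with probability $1-\zeta$, and by a fresh stationary draw otherwise. From an unmarked point, always make a fresh draw. In each case, return the marked point over the new $x$.

The state space is Borel isomorphic to $\R$. The kernel $P_{A,w}$ is a chain of the stated kind, with $\lambda_1=(1-\zeta)\lambda(A)$.

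Now let $w$ be a Brownian path, and run the scheme while treating every query that is not an earlier answer as unmarked. Given the past, the value of $w$ at a new point has a continuous distribution. So this treatment is almost surely correct. Dividing the output by $1-\zeta$, we obtain a local scheme for the Gaussian chains, with $w$ as part of its seed. By dominated convergence over $w$, its output $T_N$ satisfies $T_N-\lambda(A)=o_P(N^{-a})$ for every $A\in\mathcal A$.

\emph{A category argument.} The probability of any event determined by a local scheme is a sum over the finitely many forests on $\{1,\dots,N\}$. Each term is the probability of a fixed event under the process indexed by that fixed forest. Hence, for given $N$, convergence in total variation on each fixed forest implies convergence in total variation for the scheme.

The covariance of a stationary pair $(X,X')$ is bounded below by $(1-\max J')I$. The Gaussian relative entropy formula and Pinsker's inequality, applied to finite-dimensional marginals, show that the pair laws for $A$ and $A'$ are within $C\|A-A'\|_{\rm HS}$ in total variation. Coupling edge by edge gives $N$ times this bound on a fixed forest. So the law of $T_N$ is continuous in $A$, and the sets
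\[
\mathcal F_n=\big\{A\in\mathcal A:\ \PP_A(|T_N-\lambda(A)|>N^{-a})\le\tfrac14\ \text{ for all }N\ge n\big\}
\]
are closed. They cover $\mathcal A$. By Baire's theorem, some $\mathcal F_n$ contains a ball centered at a point of $\mathcal A_0$. After an orthogonal change of finitely many coordinates, we may take the center to be $D_\lambda$.

\emph{Hiding all coordinates but one.} Fix $N\ge n$. Consider a probability measure $\mu=\mu_0\delta_t+\sum_{i=1}^k\mu_i\delta_{x_i}$, where $t$ is interior to $J'$ and the $x_i$ are rationals in $[0,\rho]$. Choose $M$ disjoint blocks of $k$ coordinates, each carrying the diagonal entries $x_1,\dots,x_k$. Let $v_b$ be the unit vector with entry $\sqrt{\mu_0}$ in coordinate $0$ and entries $\sqrt{\mu_i}$ in block $b$. Let $O_b$ be the plane rotation taking $v_b$ to the basis vector $e_0$, and put $A_b=O_bD_tO_b^T$. Then
\[
\lambda(A_b)=t,\qquad e_0^TA_b^je_0=\int x^jd\mu,\qquad
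\|A_b-D_\lambda\|_{\rm HS}\le|t-\lambda|+C\sqrt{1-\mu_0},
\]
with an absolute constant $C$. So there is $\epsilon\in(0,1/4)$, independent of $N$, $k$ and $M$, such that every $A_b$ lies in $\mathcal F_n$ whenever $|t-\lambda|\le\epsilon$ and $\mu_0\ge1-2\epsilon$.

Choose $b$ uniformly at random, and fix a forest. Take as reference the law under which coordinate $0$ is the process $Y$ of the scalar experiment $\mu$, while the other coordinates are independent of $Y$ and distributed as under $D_\lambda$. The mixture over $b$ has density $M^{-1}\sum_bL(Y,X^{(b)})$ with respect to the reference. Here $X^{(b)}$ denotes block $b$, and $L$ is a ratio of nondegenerate Gaussian densities that does not depend on $b$ or $M$. Given $Y$, the summands are iid with mean $1$. So the density tends to $1$ in $L^1$ as $M\to\infty$.

Under the reference law, the other coordinates can be simulated from the seed without knowing $\mu$. We have therefore obtained a single local scheme for scalar experiments such that
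\begin{equation}\label{scalar}
\PP_\mu(|T_N-t|>N^{-a})\le\tfrac14
\end{equation}
for all $N\ge n$ and all $\mu$ as above with $|t-\lambda|\le\epsilon$ and $\mu_0\ge1-2\epsilon$.

\emph{The contradiction.} Take $\lambda'$ and $\nu_N=\nu^+-\nu^-$ from Lemma~\ref{match}. The two parts of $\nu_N$ have the same mass $s_N$, which tends to zero. Put
\[
\mu=\frac{\delta_\lambda+\nu^++\epsilon\delta_0}{1+s_N+\epsilon},\qquad
\mu'=\frac{\delta_{\lambda'}+\nu^-+\epsilon\delta_0}{1+s_N+\epsilon}.
\]
For large $N$, \eqref{scalar} applies to both measures. Since $\lambda'-\lambda=3N^{-a}$, the two scalar experiments are at total variation distance at least $1/2$. But both measures give mass at least $\epsilon/2$ to $0$. By Lemmas~\ref{tree} and~\ref{match}, the distance tends to zero.
\end{proof}

\end{document}
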